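# The eight-vertex scalar product formula by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Slavnov–Zabrodin–Zotov determinant formula for the scalar product of an on-shell and an off-shell Bethe vector in the inhomogeneous eight-vertex model. The residues of a Bethe vector in its gauge parameter satisfy a triangular recursion, which we solve explicitly. The scalar product is then a partial-fraction expansion. The proof also yields the prefactor $\phi_1$, which was previously conjectured.

## 1. Introduction

**Previous results.** Slavnov [3] found the determinant formula for six-vertex models. Belliard and Slavnov [4] reproved it by reading the off-shell action of the transfer matrix as a linear system. Levy-Bencheton and Terras [5] treated the cyclic SOS model.

The eight-vertex formula, for $2n$ sites and $\eta=2P/Q$, is due to Slavnov, Zabrodin and Zotov [1]. They transform a system of $(n+1)Q$ equations by elliptic Cauchy matrices and contour integrals, block-diagonalize it, and apply Cramer's rule. This leaves an unknown factor that still depends on the off-shell vector. They study its quasi-periodicity in three variables, derive a selection rule, and then conjecture its relevant part $\phi_1$, with numerical checks for two and four sites [1, §5.5]. The later paper [6] uses the same method and quotes the formula. I know of no other derivation.

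**What is new.** We compute the residues of the off-shell Bethe vector itself (Proposition 1). This replaces the matrix transformations, Cramer's rule and the search for the unknown factor. The determinant, the function $\phi_1$ and the selection rule all come from one partial-fraction expansion. No assumption on ranks or on the inhomogeneities is needed.

The only Bethe-ansatz result we quote is the classical action formula of Takhtajan and Faddeev [2], which is also the starting point of [1]. We work first at irrational $\eta$, where the poles are simple, and then pass to the limit. Section 7 is needed only when the Gaudin determinant vanishes.

**Borrowed ideas.** Using the action formula as an equation in $n+1$ variables comes from [4]. Integrating over the gauge parameter comes from [7]. Writing the determinant as difference operators acting on a Cauchy determinant appears in [8]. Sums like (15) and (19) occur for the SOS model in [5].

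## 2. Statement

Let $\theta(z)=\theta_1(z|\tau)$ and $\Gamma=\mathbb Z+\tau\mathbb Z$, so that $\theta(z+1)=-\theta(z)$ and $\theta(z+\tau)=-e^{-\pi i(2z+\tau)}\theta(z)$. Put
$$
\Phi(z,r)=\frac{\theta'(0)\theta(z+r)}{\theta(z)\theta(r)},\qquad
\Delta(\bar u)=\prod_{j<k}\theta(u_j-u_k).
$$
The tuples $\bar u,\bar v$ have $n$ entries, with sums $U,V$.

**The model.** Let $N=2n$, $\eta\in\mathbb R\setminus\mathbb Z$ and $\xi_1,\dots,\xi_N\in\mathbb C$. With $\theta_5=\theta_1$, set
$$
R(z)=\sum_{b=0}^3\frac{\theta(\eta)\,\theta_{5-b}(z+\eta/2|\tau)}{2\,\theta_{5-b}(\eta/2|\tau)}\,\sigma_b\otimes\sigma_b,\qquad
\mathcal T(z)=R_{01}(z-\xi_1)\cdots R_{0N}(z-\xi_N).
$$
The transfer matrices $\mathsf T(z)=\operatorname{tr}_0\mathcal T(z)$ commute. Put
$$
d(z)=\prod_k\theta(z-\xi_k),\qquad a(z)=d(z+\eta),\qquad \beta=\sum_k\xi_k-n\eta .
$$

**Bethe vectors.** Write the gauge parameters as $s=x+y-\frac12$ and $t=x-y-\frac12$. We vary $x$ and keep $y$ fixed, with $\theta(y+v_j)\ne0$. Let
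$$
\varphi(z)=\binom{\theta_1(z|2\tau)}{\theta_4(z|2\tau)},\qquad
\varphi^\perp(z)=\bigl(-\theta_4(z|2\tau),\ \theta_1(z|2\tau)\bigr),
$$
$$
B_j(u)=\frac{\varphi^\perp(t-j\eta-u)\,\mathcal T(u)\,\varphi(t+j\eta-u)}{\theta(y+u)\theta(x-j\eta)\theta(x+j\eta)},\qquad
\bar B_j(v)=\frac{\varphi^\perp(s-j\eta+v)\,\mathcal T(v)\,\varphi(s+j\eta+v)}{\theta(y+v)\theta(x-j\eta)\theta(x+j\eta)},
$$
$$
\Omega=\bigotimes_{k=1}^N\varphi\bigl(s+(k-n-1)\eta+\xi_k\bigr),\qquad
\bar\Omega=\bigotimes_{k=1}^N\varphi^\perp\bigl(t+(k-n)\eta-\xi_k\bigr),
$$
$$
\psi(\bar u;x)=B_1(u_1)\cdots B_n(u_n)\,\Omega,\qquad
\bar\psi(\bar v;x)=\bar\Omega\,\bar B_n(v_n)\cdots\bar B_1(v_1).
$$
For $\eta=2P/Q$ with $P,Q$ coprime, the Bethe vectors of [1] are, up to the constants $(\pm2/\theta_2(0|\tau))^n$,
$$
|\Psi_\mu(\bar u)\rangle=\sum_{l \bmod Q}e^{-\pi i\mu l\eta}\psi(\bar u;x+l\eta),\qquad
\langle\Psi_\nu(\bar v)|=\sum_{l \bmod Q}e^{\pi i\nu l\eta}\bar\psi(\bar v;x+l\eta).
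$$
Here and below, $\mu$ and $\nu$ are integers.

**Bethe equations.** Let $q(z)=\prod_j\theta(z-v_j)$ and
$$
Y(z)=e^{\pi i\nu\eta}a(z)q(z-\eta)+e^{-\pi i\nu\eta}d(z)q(z+\eta),\qquad T_\nu(z;\bar v)=Y(z)/q(z).
$$
We call $\bar v$ *on shell* if the $2n$ points $v_j,\ v_j+\eta$ are distinct modulo $\Gamma$ and
$$
Y(v_1)=\dots=Y(v_n)=0. \tag{1}
$$
Distinctness is implicit in [1], whose formula and Bethe equations have the denominators $\theta(v_j-v_k)$ and $\theta(v_j-v_k-\eta)$.

**The prefactor.** Let $L=Q/2$ for even $Q$, and $L=Q$ for odd $Q$. If $Q$ is even and $\mu-\nu$ is odd, put $\phi_1=0$. Otherwise let $2\alpha$ be $\mu-\nu$ if this is even, and $\mu-\nu-Q$ if not, and put
$$
\phi_1(r,x)=e^{2\pi i\alpha x}\,
\frac{\theta(r)\,\theta_1(r+Lx+\alpha\tau|L\tau)}{\theta_1(Lx|L\tau)\,\theta_1(r+\alpha\tau|L\tau)} .
$$
This is the function conjectured in [1].

**Theorem.** *Let $\eta=2P/Q$, let the $\xi_k$ be arbitrary, and let $\bar v$ be on shell. There is a number $\phi_2$, independent of $\bar u$, $\mu$ and $x$, such that, with $r=V-U$,*
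$$
\langle\Psi_\nu(\bar v)|\Psi_\mu(\bar u)\rangle
=\phi_1(r,x)\,\phi_2\,
\frac{\prod_{j,k}\theta(u_j-v_k)}{\prod_{j<k}\theta(u_j-u_k)\theta(v_k-v_j)}\,
\det T^{(\nu\mu)}_{jk}(r) \tag{2}
$$
*as meromorphic functions of $\bar u$ and $x$, where*
$$
T^{(\nu\mu)}_{jk}(r)=\Phi(u_k-v_j,r)\bigl(T_\nu(u_k;\bar v)-T_\mu(u_k;v_1,\dots,v_j-r,\dots,v_n)\bigr).
$$

This is the main result (1.1)–(1.2) of [1]. As there, $\phi_2$ is not evaluated, and it cancels from normalized scalar products.

## 3. Standard facts

**The action formula** ([2]; we use the conventions of [1, §3.2]). The vector $\psi(\bar u;x)$ is symmetric in $\bar u$. With $a_+=a$ and $a_-=d$,
$$
\begin{aligned}
\mathsf T(z)\psi(\bar u;x)={}&\sum_\pm a_\pm(z)\prod_k\frac{\theta(z-u_k\mp\eta)}{\theta(z-u_k)}\,\psi(\bar u;x\pm\eta)\\
&+\sum_{\pm,\,j}a_\pm(u_j)\frac{\theta(\pm\eta)\theta(z-u_j+x\pm\eta)}{\theta(z-u_j)\theta(x\pm\eta)}
\prod_{k\ne j}\frac{\theta(u_j-u_k\mp\eta)}{\theta(u_j-u_k)}\,\psi(\bar u|_{u_j\to z};x\pm\eta).
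\end{aligned}\tag{3}
$$

**Theta functions.** The *multipliers* of a function are the factors it acquires under shifts by $1$ and $\tau$. Thus $\Phi(\cdot,r)$ has multipliers $(1,e^{-2\pi ir})$, and its residue at $0$ is $1$. By its Fourier series, an entire function with these multipliers is zero if $r\notin\Gamma$. If $r\in\Gamma$, it is a multiple of one fixed exponential.

Let $\Theta_m(c)$ be the $m$-dimensional space of entire functions with the multipliers of $\prod_{k=1}^m\theta(z-z_k)$, where $\sum z_k=c$. Its elements are the scalar multiples of such products. Frobenius' formula says that, for a basis $g_1,\dots,g_n$ of $\Theta_n(c)$,
$$
\det g_j(z_k)=\kappa\,\theta(z_1+\dots+z_n-c)\,\Delta(\bar z),\qquad \kappa\ne0 \text{ constant}. \tag{4}
$$

**Quasi-periodicity.** The operators $J_b=\sigma_b^{\otimes N}$ are commuting involutions, and $\sigma_b\mathcal T\sigma_b=J_b\mathcal TJ_b$. We have
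$$
\varphi(z+1)=-\sigma_3\varphi(z),\qquad \varphi(z+\tau)=ie^{-\pi i(z+\tau/2)}\sigma_1\varphi(z),
$$
and $\varphi^\perp$ obeys the transposed rules with opposite signs. So $x\to x+1$ sends $B_j$ to $-J_3B_jJ_3$ and $\Omega$ to $J_3\Omega$. Likewise, $x\to x+\tau$ sends $B_j(u)$ to $e^{\pi i(2u+2s+\tau)}J_1B_j(u)J_1$ and $\Omega$ to $(-1)^ne^{-\pi i(2ns+n\tau+\beta)}J_1\Omega$. Hence
$$
\psi(\bar u;x+1)=(-1)^nJ_3\psi(\bar u;x),\qquad
\psi(\bar u;x+\tau)=(-1)^ne^{\pi i(2U-\beta)}J_1\psi(\bar u;x). \tag{5}
$$

**Transposition.** Let a tilde denote the substitution $\xi_k\to\eta-\xi_k$, $s\leftrightarrow t$. The parities of the theta functions give $R^{t_2}(z)=-\sigma_2^{(2)}R(-z-\eta)\sigma_2^{(2)}$. Also $(\varphi^\perp)^{\top}=-i\sigma_2\varphi$. Substituting in the definitions gives
$$
\mathsf T(z)^{\top}=J_2\tilde{\mathsf T}(-z)J_2,\qquad
\bar\psi(\bar v;x)^{\top}=J_2\,\tilde\psi(-\bar v;x). \tag{6}
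$$

## 4. The residues of a Bethe vector

Put $c_{-1}=-a$, $c_0=\mathsf T$, $c_1=-d$, and define
$$
C_m(\bar u)=\sum_{\substack{\bar\epsilon\in\{-1,0,1\}^n\\ \epsilon_1+\dots+\epsilon_n=m}}\Delta(\bar u+\bar\epsilon\eta)\prod_kc_{\epsilon_k}(u_k).
$$
These operators are the coefficients of a determinant. Consider Baxter's difference operator
$$
(\mathcal D_\mu g)(z)=\sum_{\epsilon=-1}^1e^{-\pi i\mu\epsilon\eta}c_\epsilon(z)g(z+\epsilon\eta).
$$
By (4) and linearity in each column, a basis $g_j$ of $\Theta_n(c)$ satisfies
$$
\det(\mathcal D_\mu g_j)(u_k)=\kappa\,W_\mu(\bar u,c),\qquad
W_\mu(\bar u,c):=\sum_me^{-\pi i\mu m\eta}\theta(U+m\eta-c)\,C_m(\bar u). \tag{7}
$$

Let $F(\bar u;x)=\Delta(\bar u)\psi(\bar u;x)/\theta(x)$. This is an entire function of $x$ divided by $\prod_{|m|\le n}\theta(x-m\eta)$. For irrational $\eta$ its poles are therefore simple.

**Proposition 1.** *For irrational $\eta$ there is a vector $w$, independent of $\bar u$ and $m$, such that*
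$$
\operatorname*{Res}_{x=m\eta}F(\bar u;x)=C_m(\bar u)\,w\qquad(m\in\mathbb Z).
$$

*Proof.* Take generic $u_0,\dots,u_n$, and let $\hat u_k$ be this list with $u_k$ omitted. Note that
$$
(-1)^k\Delta(\hat u_k)=\Delta(u_0,\dots,u_n)\Big/\prod_{j\ne k}\theta(u_k-u_j). \tag{8}
$$

*The recursion.* For every $p\in\Theta_{n+1}(u_0+U+x)$,
$$
\sum_{k=0}^n\sum_{\epsilon=-1}^1(-1)^kc_\epsilon(u_k)\,p(u_k+\epsilon\eta)\,F(\hat u_k;x-\epsilon\eta)=0. \tag{9}
$$
Indeed, let $p_j(z)=\theta(z-u_j-x)\prod_{k\ne j}\theta(z-u_k)$. By (8), equation (9) for $p_0$, divided by $\Delta(u_0,\dots,u_n)$, is term by term equation (3) with $z=u_0$. By symmetry, (9) holds for every $p_j$. For generic $x$ the $p_j$ form a basis, since the matrix $p_j(u_k)$ is diagonal and invertible.

Now let $p\in\Theta_{n+1}(u_0+U+m\eta)$. Apply (9) to $p\bigl(z-\frac{x-m\eta}{n+1}\bigr)$ and take the residue at $x=m\eta$. The residues $\rho_m=\operatorname{Res}_{x=m\eta}F$ thus satisfy
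$$
\sum_{k,\epsilon}(-1)^kc_\epsilon(u_k)\,p(u_k+\epsilon\eta)\,\rho_{m-\epsilon}(\hat u_k)=0. \tag{10}
$$

*The $C_m$ satisfy it too.* With $C$ in place of $\rho$, the left side of (10) is
$$
\sum_{\epsilon_0+\dots+\epsilon_n=m}\ \prod_jc_{\epsilon_j}(u_j)\ \sum_k(-1)^kp(z_k)\Delta(\hat z_k),\qquad z_k=u_k+\epsilon_k\eta .
$$
By (8), the inner sum is proportional to the sum of the residues of $p(z)/\prod_k\theta(z-z_k)$. This function is elliptic, so the sum is zero.

*Uniqueness.* Suppose a solution $(\delta_m)$ of (10) vanishes for $m>M$. Then equation (10) with $m=M+1$ reads
$$
\sum_k(-1)^kd(u_k)\,p(u_k+\eta)\,\delta_M(\hat u_k)=0. \tag{11}
$$
Both $\rho$ and $C$ satisfy this with $M=n$. Choose $p$ vanishing at $u_k+\eta$ exactly for $k\ge2$, so that (11) has two terms. Since $C_n=(-1)^n\Delta(\bar u)\prod_kd(u_k)$ is a nonzero scalar function, it follows that $\rho_n/C_n$ does not depend on its first argument. Being symmetric, it is a constant vector $w$.

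The solution $\delta_m=\rho_m-C_mw$ now vanishes for $m\ge n$. Suppose it vanishes for $m>M$, where $M<n$. In (11) take
$$
p(z)=\theta\bigl(z-u_0+(n-M-1)\eta\bigr)\prod_{k\ge1}\theta(z-u_k-\eta).
$$
Only the term $k=0$ survives, and it gives $\theta((n-M)\eta)\,\delta_M(\bar u)=0$. Hence $\delta_M=0$, and descending induction finishes the proof. ∎

## 5. Partial fractions

For real $\eta$, the function $\bar\psi$ is 2-periodic and holomorphic in the strip $0<\operatorname{Im}x<\operatorname{Im}\tau$. Define
$$
\Lambda_\nu=\frac12\int_{\tau/2}^{\tau/2+2}e^{\pi i\nu x}\bar\psi(\bar v;x)\,dx,\qquad
\chi_\nu=e^{\pi i(\beta+\nu\tau-2V)}.
$$

**Lemma 2.** *Let $\eta$ be irrational and $\bar v$ on shell. Then*
$$
\Lambda_\nu\mathsf T(z)=T_\nu(z;\bar v)\Lambda_\nu,\qquad
\Lambda_\nu J_3=(-1)^{n+\nu}\Lambda_\nu,\qquad
\Lambda_\nu J_1=(-1)^n\chi_\nu\Lambda_\nu. \tag{12}
$$
*In particular, since $J_1^2=1$,*
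$$
\Lambda_\nu=0\quad\text{unless}\quad\chi_\nu^2=1. \tag{13}
$$

*Proof.* Consider first $f=\frac12\int e^{-\pi i\nu x}\psi(\bar v;x)\,dx$, along the same path. Integrate (3) against $e^{-\pi i\nu x}$. The shifts $x\pm\eta$ become factors $e^{\pm\pi i\nu\eta}$, and the second line cancels by (1). So $\mathsf T(z)f=T_\nu(z;\bar v)f$. By (5), $J_3f=(-1)^{n+\nu}f$.

Now move the path down by $\tau$. By Proposition 1, the residues of the integrand at the points $m\eta$ add up to $W_\nu(\bar v,V)w/\Delta(\bar v)$. This is zero: take $g_1=q$ in (7), and the first row vanishes by (1). By (5), the residues at the points $m\eta+1$ also add up to zero. The integral is therefore unchanged, and (5) gives $f=(-1)^n\chi_\nu^{-1}J_1f$.

Finally, $-\bar v$ is on shell for the tilde model with index $-\nu$. Its eigenvalue at $-z$ is $T_\nu(z;\bar v)$, and $\tilde\beta=-\beta$. Apply the three relations for $f$ to these data and transpose by (6). This gives (12). ∎

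From now on, $\mathsf T(z)$ is replaced by the number $T_\nu(z;\bar v)$ in $C_m$, $\mathcal D_\mu$ and $W_\mu$. Identity (7) remains true. Until stated otherwise, $r$ is a free variable.

**Proposition 3.** *Let $\eta$ be irrational and $\bar v$ on shell. There is a constant $K$, independent of $\bar u,x,r$, such that*
$$
\theta(x+U-V+r)\,\Lambda_\nu F(\bar u;x)=K\,H(x), \tag{14}
$$
*where*
$$
H(x)=\sum_me^{\pi i\nu(x-m\eta)}\,\Phi(x-m\eta,r)\,\theta(m\eta+U-V+r)\,C_m(\bar u). \tag{15}
$$

*Proof.* Take $K=\Lambda_\nu w$. By (5) and (12), both sides of (14), multiplied by $e^{-\pi i\nu x}$, have multipliers $(1,e^{-2\pi ir})$ in $x$. By Proposition 1 and (12), they have the same residues. Their difference is entire, so it vanishes for $r\notin\Gamma$. ∎

## 6. Proof of the theorem

Let $\eta=2P/Q$. Shifting the summation index $l$ by $m$ in each term of (15) gives
$$
\sum_{l \bmod Q}e^{-\pi i\mu l\eta}H(x+l\eta)=e^{\pi i\nu x}\,S(x)\,W_\mu(\bar u,V-r), \tag{16}
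$$
where
$$
S(x)=\sum_{l \bmod Q}e^{\pi i(\nu-\mu)l\eta}\,\Phi(x+l\eta,r).
$$
We shall see that $W_\mu$ gives the determinant in (2) and that $S$ gives $\phi_1$.

**Step 1: (13) and (14) hold at rational $\eta$.** We use two facts, proved in Section 7.

- **(A)** The on-shell data $(\eta,\bar\xi,\bar v)$ are a limit of on-shell data with irrational $\eta$ and the same $\nu$.
- **(B)** If $H$ vanishes identically in $\bar u,x,r$, then $\Lambda_\nu=0$.

Along the sequence in (A), $\Lambda_\nu$ and $\chi_\nu$ converge, and $F$ and $H$ converge at generic points. This gives (13). If the limit $H$ is nonzero at some generic point, the constants $K$ converge, and (14) follows. Otherwise (14) holds with $K=0$, by (B).

**Step 2: the two finite sums.** Insert the Fourier series $\bar\psi=\sum_ke^{-\pi ikx}\Lambda_k$ into the definition of the left Bethe vector:
$$
\langle\Psi_\nu(\bar v)|=Q\sum_{k\equiv\nu \ (\mathrm{mod}\ Q)}e^{-\pi ikx}\Lambda_k .
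$$
The Bethe equations are the same for all these $k$, and $|\chi_k|=1$ for at most one of them. By (13), at most one term is nonzero. The vector, $T_\nu$ and $S$ depend only on $\nu$ modulo $Q$, so we may assume that $\langle\Psi_\nu(\bar v)|=Qe^{-\pi i\nu x}\Lambda_\nu$.

At $r=V-U$, the left side of (14) is $\Delta(\bar u)\Lambda_\nu\psi(\bar u;x)$. Thus (16) gives
$$
\Delta(\bar u)\,\langle\Psi_\nu(\bar v)|\Psi_\mu(\bar u)\rangle=QK\,S(x)\,W_\mu(\bar u,V-r),\qquad r=V-U. \tag{17}
$$

**Step 3: the determinant.** For $r\notin\Gamma$, the functions $g_j(z)=\Phi(z-v_j,r)q(z)$ form a basis of $\Theta_n(V-r)$. By the definition of $T^{(\nu\mu)}$,
$$
(\mathcal D_\mu g_j)(u_k)=q(u_k)\,T^{(\nu\mu)}_{jk}(r).
$$
The constant $\kappa$ in (4) is found at $\bar z=\bar v$, where the matrix is diagonal. Then (7) becomes
$$
\prod_kq(u_k)\,\det T^{(\nu\mu)}_{jk}(r)=\frac{\theta'(0)^n\prod_{j<k}\theta(v_k-v_j)}{\theta(r)}\,W_\mu(\bar u,V-r). \tag{18}
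$$

**Step 4: the prefactor.** We claim that
$$
\theta(r)\,S(x)=Q\,\theta_1'(0|L\tau)\,\phi_1(r,x). \tag{19}
$$
If $Q$ is even and $\mu-\nu$ is odd, then $P$ is odd, and the terms $l$ and $l+Q/2$ of $S$ cancel.

Otherwise $e^{\pi i(\nu-\mu)l\eta}=e^{-2\pi i\alpha l\eta}$, and $l\eta$ runs $Q/L$ times through $\frac1L\mathbb Z/\mathbb Z$. Multiply both sides of (19) by $e^{-2\pi i\alpha x}$. Each then has period $1/L$ and acquires the factor $e^{-2\pi i(r+\alpha\tau)}$ under $x\to x+\tau$. Modulo these shifts, each has a single simple pole, at $x=0$, with residue $\theta(r)Q/L$. So they agree for generic $r$, and hence identically.

Equations (17)–(19) give (2), with $\phi_2=Q^2K\,\theta_1'(0|L\tau)/\theta'(0)^n$. ∎

**The normalized formula.** Take $\mu=\nu$. Since $\mathcal D_\nu q=0$, the function $\mathcal D_\nu g_j$ is regular at $r=0$, where it equals $-\mathcal D_\nu(\partial q/\partial v_j)$. Its value at $v_k$ is the total derivative $\partial[Y(v_k)]/\partial v_j$. Letting $\bar u\to\bar v$ in (2) therefore gives
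$$
\langle\Psi_\nu(\bar v)|\Psi_\nu(\bar v)\rangle=\phi_2\,\frac{\theta'(0)}{\theta_1'(0|L\tau)}\,\frac{G}{\prod_{j\ne k}\theta(v_j-v_k)},\qquad
G=\det\frac{\partial[Y(v_k)]}{\partial v_j}.
$$
When this is nonzero, dividing (2) by it gives the normalized formula of [1, §5.9].

## 7. Proof of (A) and (B)

If $H\equiv0$, then (16) with $\mu=\nu$ gives $W_\nu\equiv0$, because $S$ then has a pole and so is nonzero. By (18) and the last computation, this forces $G=0$. So if $G\ne0$, fact (B) is vacuous and (A) is the implicit function theorem.

The following arguments cover all cases. Keep $\bar v$ and $\nu$ fixed and put
$$
E(z)=\frac{e^{2\pi i\nu z}\,d(z)}{q(z)\,q(z-\eta)} .
$$
This function has multipliers $(1,\chi_\nu^2)$, and at most simple poles at the points $v_j$ and $v_j+\eta$. Equations (1) say exactly that its residues at these two points are opposite, say $A_j$ and $-A_j$.

**Proof of (A).** First fix $\eta$ and $\beta$. The residues $A_j$ determine $E$ up to an entire function with the same multipliers. So the possible $E$ lie in a vector space of dimension at most $n$, or at most $n+1$ for a discrete set of values of $\beta$. The line spanned by $E$ determines $\bar\xi$ up to a discrete choice. Letting $\beta$ vary, we find that for fixed $\eta$ the solutions $\bar\xi$ of (1) form an analytic set of dimension at most $n$.

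Now regard (1) as $n$ holomorphic equations for $(\eta,\bar\xi)\in\mathbb C^{2n+1}$. Every irreducible component of the germ of their zero set at our point has dimension at least $n+1$. So $\eta$ is not constant on it. A nonconstant holomorphic function on an irreducible germ is open. (For these two standard facts, see [10].) Hence there are solutions with real irrational $\eta$ arbitrarily close to ours. ∎

**Proof of (B).** Fact (A) already gives (13) at rational $\eta$. So we may assume that $\chi_\nu^2=1$, that is, $E$ is elliptic.

Fix $r\notin\Gamma$. Since $W_\nu\equiv0$, the functions $\mathcal D_\nu g_j$ in (7) are linearly dependent. Thus $\mathcal D_\nu g=0$ for some nonzero $g\in\Theta_n(V-r)$. Put $h=g/q$. Subtracting $h\,\mathcal D_\nu q=0$ from $\mathcal D_\nu g=0$ gives the usual Wronskian relation (cf. [9]): the function
$$
\gamma(z)=\frac{h(z)-h(z-\eta)}{E(z)}
$$
has period $\eta$.

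The function $h$ has multipliers $(1,e^{-2\pi ir})$, so it has a pole at some $v_j$. It has none at $v_j+\eta$, so $\gamma\not\equiv0$. Summing $\gamma E$ over $z+l\eta$ telescopes, and we obtain
$$
\sum_{l \bmod Q}E(z+l\eta)=0. \tag{20}
$$

Now set
$$
E_\varepsilon(z)=\sum_jA_j\bigl[\Phi(z-v_j,\varepsilon)-\Phi(z-v_j-\eta,\varepsilon)\bigr].
$$
This is regular at $\varepsilon=0$. The function $E_0$ is elliptic, has the same principal parts as $E$, and satisfies (20) by telescoping. Therefore $E_0=E$.

It follows that $e^{-2\pi i\nu z}q(z)q(z-\eta)E_\varepsilon(z)$, which lies in $\Theta_N(\sum\xi_k-\varepsilon)$, tends to $d(z)$ as $\varepsilon\to0$. Its zeros give inhomogeneities $\bar\xi^{\,\varepsilon}\to\bar\xi$. For these, $\bar v$ is still on shell, because the residues of $E_\varepsilon$ are opposite. But now $\chi_\nu^2=e^{-2\pi i\varepsilon}\ne1$ for small $\varepsilon\neq0$. By (13), $\Lambda_\nu$ vanishes at $\bar\xi^{\,\varepsilon}$, and by continuity it vanishes at $\bar\xi$. ∎
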